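\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\A}{\mathcal{L}}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2. }}

\begin{document}

\title{\textbf{A Short Proof of the Local Lower Bounds\\
for Fractional Nonlinear Diffusion Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the quantitative lower bounds of Bonforte and V\'azquez for
nonnegative solutions of $\partial_t u+(-\Delta)^s(u^m)=0$ in $\RR^d$. The estimates for good
fast diffusion, very fast diffusion and slow diffusion all follow from one inequality, obtained
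by integrating the equation in time and inverting $I+(-\Delta)^s$. We use only that the kernel
of the inverse is a radial probability density, bounded below on balls. No reflection principle,
decay estimate for weights or optimization argument is needed.
\end{abstract}

\section{Introduction}

We study nonnegative solutions of the Cauchy problem
\begin{equation}\label{eq}
\partial_t u+(-\Delta)^s(u^m)=0\quad\mbox{in }(0,\infty)\times\RR^d,\qquad u(0,\cdot)=u_0\ge0,
\end{equation}
with $d\ge1$, $0<s<1$, $m>0$ and $m\neq1$. Its basic theory is due to de Pablo, Quir\'os,
Rodr\'iguez and V\'azquez \cite{DPQRV}. The central result of Bonforte and V\'azquez \cite{BV}
is a pointwise lower bound for $u$ in terms of the mass of $u_0$ in a ball. It has three forms,
Theorems 4.1, 5.1 and 6.1 of that paper, according to the position of $m$ relative to
$m_c=(d-2s)_+/d$ and $1$. For $s=1$ such bounds go back to Aronson and Caffarelli \cite{AC} in
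slow diffusion; see \cite{BV10} for fast diffusion.

The proofs in \cite{BV} estimate an integral of the solution and then reach a point value through
the Aleksandrov reflection principle of \cite{Vaz}. Each range has its own argument. The good
fast diffusion range uses a weighted $\LL^1$ estimate, based on the decay of the fractional
Laplacian of the weight, and an optimization lemma. The very fast range uses the Riesz potential
of a function supported in an annulus. The slow range uses a second weighted estimate with two
free radii.

Our purpose is to replace these three arguments by one. Let $G$ be the kernel of
$(I+(-\Delta)^s)^{-1}$. A bounded solution $v\ge0$ satisfies, for $t<t_1$,
\begin{equation}\label{key}
\int_t^{t_1}v^m(\tau,x)\rd\tau\ \ge\ \big(G*v(t)\big)(x)-\|v(t_1)\|_{\infty}.
\end{equation}
The proof takes two lines. If $t$ is early, the first term on the right is bounded below, since
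the mass has not yet moved far. If $t_1$ is late, the second is small, by the smoothing effect or
by extinction. Monotonicity in time then bounds the left-hand side by a single value of $v$ at
the same point $x$.

\medskip
\noindent\textbf{Earlier work.} The closest argument is the Green function method, developed for
$m>1$ on bounded domains by Bonforte and V\'azquez \cite{BV15}, with roots in Pierre's use of
potentials \cite{Pierre}. It was extended to $m<1$ in \cite{BII}; see also \cite{KY}. We take from
it the idea of combining a time-integrated dual equation with the B\'enilan--Crandall inequality
\cite{BC}. Its lower bounds rest on two-sided estimates for the Green function of the operator. In
$\RR^d$ that function is not integrable, and it does not exist if $d\le2s$.

Bonforte and Endal \cite{BE} introduced the resolvent kernel into the method in order to prove
\emph{upper} bounds. This creates a term $G*v^m$, which they have to reabsorb. Our observation is
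that for \emph{lower} bounds this term has the good sign and can be dropped. Moreover, since
$\int G=1$, the only remaining error is $\|v(t_1)\|_\infty$. Thus no estimate on the singularity or
on the decay of a kernel is required, and all $d$, $s$ and $m$ are treated together. To our
knowledge the theorems of \cite{BV} have not been proved in this way before. Positivity has also
been obtained by barriers on domains \cite{BFR}, and by De Giorgi iteration for local solutions of
more general equations \cite{CDS1,CDS2}. Those arguments apply in other settings and are
considerably longer.

\medskip
\noindent\textbf{Outline of the paper and main results.} Section \ref{sec.basic} proves
\eqref{key} and deduces a universal lower bound for time integrals, Proposition \ref{prop}. The
three estimates of \cite{BV} follow as Theorems \ref{thm.good}, \ref{thm.very} and
\ref{thm.pme}. They are obtained on the whole ball $B_R$, instead of $B_{R/2}$, and with explicit
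constants. Apart from well-posedness and comparison, the only result on \eqref{eq} that these
proofs import is the $\LL^1$--$\LL^\infty$ upper bound of \cite{DPQRV}, which is also imported in
\cite{BV}. We use no positivity or continuity theorem for \eqref{eq} and no lemma of \cite{BV}.
The Appendix recalls three standard computations.

\medskip
\noindent\textsc{Notations.} We write $\A=(-\Delta)^s$ and $\|\cdot\|_p$ for the norm of
$\LL^p(\RR^d)$. For $m>m_c$ we put $\vartheta=1/[2s-d(1-m)]>0$. Balls are centred at the origin,
which is no restriction. Inequalities at a fixed time hold for almost every $x$, and $\inf$ is the
essential infimum. A constant is \emph{universal} if it depends only on $d,s,m$. Throughout, $R>0$
is arbitrary and
\[
M=\|u_0\|_{\LL^1(B_R)}>0 .
\]

\section{A lower bound for time integrals}\label{sec.basic}

\subsection{Solutions and known facts}

By \cite[Theorems 2.1--2.4]{DPQRV}, each datum $0\le f\in\LL^1\cap\LL^\infty$ has a unique strong
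solution $v=Sf\in C([0,\infty);\LL^1)$. It is nonnegative and bounded, $\|v(t)\|_1\le\|f\|_1$, and
$S$ preserves order. When $m>m_c$ there is a universal $I_\infty$ such that
\begin{equation}\label{smoothing}
\|v(t)\|_\infty\le I_\infty\,\|f\|_1^{2s\vartheta}\,t^{-d\vartheta}.
\end{equation}
We use the equation in the form
\begin{equation}\label{weak}
\int_{\RR^d}\big(v(t)-v(t')\big)\psi\rd x=\int_t^{t'}\!\!\int_{\RR^d}v^m\,\A\psi\rd x\rd\tau,
\qquad 0\le t<t',\quad \psi\in W^{2,1}(\RR^d),
\end{equation}
see Appendix \ref{app.L}. Scaling and comparison give the monotonicity of \cite{BC}, see Appendix
\ref{app.BC}:
\begin{equation}\label{BC}
t\mapsto t^{\frac1{m-1}}v(t)\quad\mbox{is nonincreasing if $m<1$, and nondecreasing if $m>1$.}
\end{equation}

The data in \cite{BV} are integrable or, if $m<1$, belong to $\LL^1(\RR^d,\varphi\rd x)$, where
$\varphi$ behaves like $|x|^{-\alpha}$ at infinity and $d-\frac{2s}{1-m}<\alpha<d+\frac{2s}m$. We
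allow the same data. Each of the three proofs in \cite{BV} begins by invoking the comparison
principle, and accordingly a \emph{solution} will be a nonnegative weak or very weak solution $u$
of \eqref{eq} for which
\begin{equation}\label{comp}
u\ge Sf\qquad\mbox{whenever $f$ is bounded, has compact support, and $0\le f\le u_0$.}
\end{equation}
This is the only property of $u$ that we use. It holds for the solutions of \cite{DPQRV} by the
$\LL^1$ order-contraction property. It holds by construction for those of \cite{BV}, which are the
increasing limits of $S(\min\{u_0,n\}\chi_{B_n})$. Comparison for arbitrary very weak solutions in
the weighted spaces is a separate matter, proved neither in \cite{BV} nor here; for it we refer to
\cite{RC} when $m_c<m<1$ and to \cite[Theorem 3.4]{BPQ} when $m\le m_c$.

Finally, let $G$ be the function with Fourier transform $(1+|\xi|^{2s})^{-1}$. It is a mixture of
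Gaussians, see Appendix \ref{app.G}. In particular it is radial, and
\begin{equation}\label{G}
G>0,\qquad \int_{\RR^d}G\rd x=1,\qquad \gamma:=\tfrac14\inf_{B_3}G>0 .
\end{equation}

\subsection{The basic estimate}

We call $v=Sf$ \emph{normalized} if $f\ge0$ is bounded, vanishes outside $B_1$, and has
integral $1$.

\begin{prop}[Time integrals]\label{prop}
There is a universal $t_0>0$ with the following property. If $v$ is normalized and
$\|v(t_1)\|_\infty\le\gamma$, then $t_1>t_0$ and
\begin{equation}\label{main}
\int_t^{t_1}v^m(\tau,x)\rd\tau\ge\gamma\qquad\mbox{for }0\le t\le t_0,\quad x\in B_1 .
\end{equation}
\end{prop}

\noindent{\sl Proof.} The argument has three steps.

\step{1}{Proof of \eqref{key}} Let $t<t_1$ and $w=\int_t^{t_1}v^m\rd\tau$, a bounded nonnegative
function. For $\zeta\in C_c^\infty(\RR^d)$, the function $\psi=G*\zeta$ belongs to $W^{2,1}$ and
satisfies $\A\psi=\zeta-\psi$. Inserting it in \eqref{weak} and using \eqref{G}, we get
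\[
w=G*\big(w+v(t)-v(t_1)\big)\ \ge\ G*v(t)-\|v(t_1)\|_\infty .
\]

\step{2}{Half of the mass stays in $B_2$} This is the usual cutoff computation, as in
\cite{HP,BV}. Fix $\eta\in C_c^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$, and put
$A=\|\A\eta\|_1+\|\A\eta\|_\infty<\infty$. By \eqref{weak},
\[
\int_{B_2}v(t)\rd x\ge1-\int_0^tE(\tau)\rd\tau,\qquad
E(\tau):=\int_{\RR^d}v^m(\tau)\,|\A\eta|\rd x .
\]
Recall that $\|v(\tau)\|_1\le1$. If $m<1$, then $v^m\le1+v$, so that $E\le A$. If $m>1$, then
\eqref{smoothing} gives
$E(\tau)\le A\|v(\tau)\|_\infty^{m-1}\le AI_\infty^{m-1}\tau^{2s\vartheta-1}$. Hence
$\int_{B_2}v(t)\rd x\ge1/2$ for $t\le t_0$, where
\[
t_0=\frac1{2A}\quad\mbox{if }m<1,\qquad
t_0=\Big(\frac{s\vartheta}{AI_\infty^{m-1}}\Big)^{\frac1{2s\vartheta}}\quad\mbox{if }m>1 .
\]

\step{3}{Conclusion} Let $t\le t_0$. Since $G\ge4\gamma$ on $B_3$, Step 2 gives
$G*v(t)\ge2\gamma$ on $B_1$. As $G*v(t_1)\le\gamma$ everywhere, we must have $t_1>t_0$. Now
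\eqref{main} follows from Step 1.\qed

\noindent\textbf{Remark.} If $m>m_c$, then by \eqref{smoothing} one universal time serves for all
normalized solutions:
\begin{equation}\label{t1}
t_1=(I_\infty/\gamma)^{1/(d\vartheta)}.
\end{equation}

\subsection{Reduction to normalized solutions}

Let $u$ be a solution, and put
\[
\mu=M/2,\qquad \sigma_\rho=\mu^{1-m}\rho^{\,2s-d(1-m)}\quad\mbox{for }\rho\ge R .
\]
The function $y\mapsto\mu^{-1}\rho^du_0(\rho y)$ has integral at least $2$ over $B_1$. Restricting
it to $B_1$, truncating it and multiplying it by a constant less than $1$, we find below it the
datum $f$ of a normalized solution $v$. By the scaling of the equation and \eqref{comp},
\begin{equation}\label{scaling}
u(t,x)\ge\mu\rho^{-d}\,v(t/\sigma_\rho,\,x/\rho).
\end{equation}
Of course $v$ depends on $\rho$. If $m>m_c$, then $\sigma_\rho$ takes every value in
$[\sigma_R,\infty)$, and
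\begin{equation}\label{radius}
\mu\rho^{-d}=\mu^{2s\vartheta}\sigma_\rho^{-d\vartheta}.
\end{equation}

\section{Good fast diffusion range}

\begin{thm}[Local lower bounds]\label{thm.good}
Let $m_c<m<1$. There are universal $C_*,K_1,K_2>0$ such that, with
$t_*=C_*R^{2s-d(1-m)}M^{1-m}$, every solution satisfies
\begin{align}
\inf_{B_R}u(t)&\ge K_1\,R^{-\frac{2s}{1-m}}\,t^{\frac1{1-m}}&&\mbox{for }0\le t\le t_*,
\label{small}\\
\inf_{B_R}u(t)&\ge K_2\,M^{2s\vartheta}\,t^{-d\vartheta}&&\mbox{for }t\ge t_*.\label{large}
\end{align}
\end{thm}

\noindent{\sl Proof.} We take $t_*=t_0\sigma_R$, that is, $C_*=2^{m-1}t_0$.

\step{1}{A pointwise bound for all $0<m<1$} Let $v$ and $t_1$ be as in Proposition \ref{prop},
and let $0<t\le t_0$. By \eqref{BC}, $v(\tau)\le(t_1/t)^{1/(1-m)}v(t)$ for $t\le\tau\le t_1$.
Hence \eqref{main} gives $\gamma\le t_1(t_1/t)^{m/(1-m)}v^m(t,x)$ on $B_1$, that is,
\begin{equation}\label{fast.v}
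v(t,x)\ge\gamma^{\frac1m}\,t_1^{-\frac1{m(1-m)}}\,t^{\frac1{1-m}}
\qquad\mbox{for }t\le t_0,\quad x\in B_1 .
\end{equation}
By \eqref{scaling} with $\rho=R$, this becomes
\begin{equation}\label{fast.u}
u(t,x)\ge\gamma^{\frac1m}\,t_1^{-\frac1{m(1-m)}}\,R^{-\frac{2s}{1-m}}\,t^{\frac1{1-m}}
\qquad\mbox{for }t\le t_*,\quad x\in B_R .
\end{equation}

\step{2}{The two time ranges} For $m>m_c$ we use the universal time \eqref{t1}. Then
\eqref{fast.u} is \eqref{small}, with $K_1=\gamma^{1/m}t_1^{-1/(m(1-m))}$. Given $t\ge t_*$, choose
$\rho\ge R$ with $t=t_0\sigma_\rho$. By \eqref{scaling}, \eqref{radius} and \eqref{fast.v}, for
$x\in B_\rho\supset B_R$ we have
\[
u(t,x)\ge\mu\rho^{-d}\,v(t_0,x/\rho)\ge
K_1\,t_0^{\frac1{1-m}}\,\mu^{2s\vartheta}\,(t_0/t)^{d\vartheta}.
\]
This is \eqref{large}, with $K_2=2^{-2s\vartheta}K_1t_0^{d\vartheta+1/(1-m)}$.\qed

\section{Very fast diffusion range}

For $m<m_c$ the bound \eqref{smoothing} is not available. The estimate of \cite{BV} concerns data
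in $\LL^1\cap\LL^{p_c}$, $p_c=d(1-m)/(2s)$, whose solutions vanish at a finite time $T$, and it
involves this time. We need only the vanishing.

\begin{thm}[Local lower bound with extinction]\label{thm.very}
Let $0<m<m_c$, and let $u$ be a solution with $u(T)\equiv0$. There are universal $C_*,K>0$ such
that $t_*=C_*R^{2s-d(1-m)}M^{1-m}<T$ and
\begin{equation}\label{very}
\inf_{B_R}u(t)\ge K\,\frac{M^{\frac1m}}{R^{\frac{d-2s}m}}\,
\frac{t^{\frac1{1-m}}}{T^{\frac1{m(1-m)}}}\qquad\mbox{for }0\le t\le t_* .
\end{equation}
\end{thm}

\noindent{\sl Proof.} Again let $t_*=t_0\sigma_R$, and take $\rho=R$ in \eqref{scaling}. Then $v$
vanishes at $t_1=T/\sigma_R$, so Proposition \ref{prop} applies. It gives $t_1>t_0$, which means
$T>t_*$. Inserting this $t_1$ in \eqref{fast.u}, and noting that
\[
\sigma_R^{\frac1{m(1-m)}}\,R^{-\frac{2s}{1-m}}=\mu^{\frac1m}\,R^{-\frac{d-2s}m},
\]
we obtain \eqref{very} with $K=(\gamma/2)^{1/m}$.\qed

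\noindent\textbf{Remarks.} (i) The right-hand side of \eqref{scaling} also lies below the solution
with datum $u_0\chi_{B_R}$. So, as in \cite{BV}, $T$ may be the extinction time of that solution,
or any upper bound for it, even if $u$ itself never vanishes.

\noindent(ii) The critical exponent $m=m_c$, which is mentioned but not treated in \cite{BV},
needs no further idea. Let $0<m\le m_c$, $p>p_c$, $u_0\in\LL^p(B_R)$, and put
$H=R^{d(1-1/p)}\|u_0\|_{\LL^p(B_R)}/M$. The normalized datum for $\rho=R$ has $\|f\|_p\le2H$, and
\cite[Theorem 2.4]{DPQRV} states that
\[
\|v(t)\|_\infty\le C\big(\|f\|_p^{2sp/d}/t\big)^{d/[2sp-d(1-m)]},\qquad C=C(d,s,m,p).
\]
Hence \eqref{fast.u} holds with $t_1=C'H^{2sp/d}$, where $C'=C'(d,s,m,p)$.

\section{The porous medium case}

\begin{thm}[Local lower bound]\label{thm.pme}
Let $m>1$. There are universal $C,K>0$ such that, with $t_*=CR^{2s+d(m-1)}M^{-(m-1)}$, every
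solution satisfies
\begin{equation}\label{pme}
\inf_{B_R}u(t)\ge K\,M^{2s\vartheta}\,t^{-d\vartheta}\qquad\mbox{for }t\ge t_* .
\end{equation}
\end{thm}

\noindent{\sl Proof.} Let $t_1$ be the universal time \eqref{t1} and let $v$ be normalized. By
\eqref{BC}, $v(\tau)\le(t_1/t_0)^{1/(m-1)}v(t_1)$ for $t_0\le\tau\le t_1$. Hence \eqref{main} with
$t=t_0$ gives
\[
v(t_1,x)\ge\kappa:=(\gamma/t_1)^{\frac1m}\,(t_0/t_1)^{\frac1{m-1}}\qquad\mbox{for }x\in B_1 .
\]
Put $t_*=t_1\sigma_R$, that is, $C=2^{m-1}t_1$. Given $t\ge t_*$, choose $\rho\ge R$ with
$t=t_1\sigma_\rho$. By \eqref{scaling} and \eqref{radius},
$u(t,x)\ge\kappa\mu^{2s\vartheta}(t_1/t)^{d\vartheta}$ on $B_\rho\supset B_R$. This is \eqref{pme},
with $K=2^{-2s\vartheta}\kappa\,t_1^{d\vartheta}$.\qed

\noindent\textbf{Remark.} Nonlocality has played no role. The three proofs apply unchanged when
$s=1$: then $G$ is the Bessel kernel, and the facts quoted in Section \ref{sec.basic} are classical
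\cite{VazLN}.

\section{Appendix. Standard computations}

\subsection{The fractional Laplacian and test functions}\label{app.L}

The operator $\A$ has symbol $|\xi|^{2s}$, and for a constant $c_{d,s}>0$,
\[
\A\psi(x)=c_{d,s}\int_{\RR^d}\frac{2\psi(x)-\psi(x+y)-\psi(x-y)}{|y|^{d+2s}}\rd y .
\]
For $p=1$ and $p=\infty$, the $\LL^p$ norm in $x$ of the numerator is at most
$C\min\{1,|y|^2\}\|\psi\|_{W^{2,p}}$. Therefore $\|\A\psi\|_p\le C\|\psi\|_{W^{2,p}}$. In particular
the constant $A$ in the proof of Proposition \ref{prop} is finite. Identity \eqref{weak} for
$\psi\in C_c^\infty$ is the distributional form of the equation. Since $v$ is bounded, it extends
to $W^{2,1}$ by density.

\subsection{Monotonicity in time}\label{app.BC}

This is the argument of \cite{BC}. For $\lambda\ge1$, the function
$\lambda^{1/(m-1)}v(\lambda t,x)$ is the solution with datum $\lambda^{1/(m-1)}f$. This datum lies
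below $f$ if $m<1$, and above $f$ if $m>1$. Since $S$ preserves order, \eqref{BC} follows.

\subsection{The resolvent kernel}\label{app.G}

The scalar case of Kato's formula \cite{Kato} reads, for $\lambda\ge0$,
\[
\frac1{1+\lambda^s}=\int_0^\infty\frac{k(r)}{r+\lambda}\rd r,\qquad
k(r)=\frac{\sin\pi s}{\pi}\,\frac{r^s}{1+2r^s\cos\pi s+r^{2s}}>0 .
\]
Taking $\lambda=|\xi|^2$ and writing
$(r+|\xi|^2)^{-1}=\int_0^\infty e^{-r\tau}e^{-\tau|\xi|^2}\rd\tau$, we find
\[
G(x)=\int_0^\infty\!\!\int_0^\infty k(r)\,e^{-r\tau}\,
\frac{e^{-|x|^2/(4\tau)}}{(4\pi\tau)^{d/2}}\rd\tau\rd r .
\]
Thus $G$ is positive and radially decreasing, and $\int G\rd x=\int_0^\infty k(r)r^{-1}\rd r=1$.
This proves \eqref{G}.

\begin{thebibliography}{99}
\small

\bibitem{AC} {\sc D.~G. Aronson, L.~A. Caffarelli}, The initial trace of a solution of the porous
medium equation, \textit{Trans. Amer. Math. Soc.} \textbf{280} (1983), 351--366.

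\bibitem{BC} {\sc P. B\'enilan, M.~G. Crandall}, Regularizing effects of homogeneous evolution
equations, in \textit{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981,
23--39.

\bibitem{BE} {\sc M. Bonforte, J. Endal}, Nonlocal nonlinear diffusion equations. Smoothing
effects, Green functions, and functional inequalities, \textit{J. Funct. Anal.} \textbf{284}
(2023); arXiv:2205.06850.

\bibitem{BFR} {\sc M. Bonforte, A. Figalli, X. Ros-Oton}, Infinite speed of propagation and
regularity of solutions to the fractional porous medium equation in general domains,
\textit{Comm. Pure Appl. Math.} \textbf{70} (2017); arXiv:1510.03758.

\bibitem{BII} {\sc M. Bonforte, P. Ibarrondo, M. Ispizua}, The Cauchy--Dirichlet problem for
singular nonlocal diffusions on bounded domains, \textit{Discrete Contin. Dyn. Syst.} \textbf{43}
(2023); arXiv:2203.12545.

\bibitem{BV10} {\sc M. Bonforte, J.~L. V\'azquez}, Positivity, local smoothing, and Harnack
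inequalities for very fast diffusion equations, \textit{Adv. Math.} \textbf{223} (2010), 529--578.

\bibitem{BV} {\sc M. Bonforte, J.~L. V\'azquez}, Quantitative local and global a priori estimates
for fractional nonlinear diffusion equations, \textit{Adv. Math.} \textbf{250} (2014), 242--284.
Theorem numbers refer to arXiv:1210.2594.

\bibitem{BV15} {\sc M. Bonforte, J.~L. V\'azquez}, A priori estimates for fractional nonlinear
degenerate diffusion equations on bounded domains, \textit{Arch. Ration. Mech. Anal.} \textbf{218}
(2015), 317--362.

\bibitem{BPQ} {\sc M.-E.-M. Boudaoud, A. de Pablo, F. Quir\'os}, Fractional very fast diffusion
equations in Lebesgue spaces: uniqueness and smoothing effects, preprint (2026), arXiv:2609.12703.

\bibitem{CDS1} {\sc F.~M. Cassanello, F. De Filippis, C. Stanko}, Integral Harnack inequality and
expansion of positivity for fractional porous medium equation, preprint (2026), arXiv:2609.18809.

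\bibitem{CDS2} {\sc F.~M. Cassanello, F. De Filippis, C. Stanko}, No time gap in Harnack
inequalities for nonlocal doubly nonlinear parabolic equations, preprint (2026), arXiv:2611.39914.

\bibitem{HP} {\sc M.~A. Herrero, M. Pierre}, The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$,
\textit{Trans. Amer. Math. Soc.} \textbf{291} (1985), 145--158.

\bibitem{Kato} {\sc T. Kato}, Note on fractional powers of linear operators, \textit{Proc. Japan
Acad.} \textbf{36} (1960), 94--96.

\bibitem{KY} {\sc T. K\"onig, M. Yu}, Sharp extinction rates for positive solutions of fast
diffusion equations, arXiv:2411.04783.

\bibitem{DPQRV} {\sc A. de Pablo, F. Quir\'os, A. Rodr\'iguez, J.~L. V\'azquez}, A general
fractional porous medium equation, \textit{Comm. Pure Appl. Math.} \textbf{65} (2012), 1242--1284.

\bibitem{Pierre} {\sc M. Pierre}, Uniqueness of the solutions of $u_t-\Delta\varphi(u)=0$ with
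initial datum a measure, \textit{Nonlinear Anal.} \textbf{6} (1982), 175--187.

\bibitem{RC} {\sc J. Ruiz-Cases}, Fractional fast diffusion with initial data a Radon measure,
arXiv:2503.14296.

\bibitem{VazLN} {\sc J.~L. V\'azquez}, \textit{Smoothing and Decay Estimates for Nonlinear
Diffusion Equations}, Oxford Univ. Press, 2006.

\bibitem{Vaz} {\sc J.~L. V\'azquez}, Barenblatt solutions and asymptotic behaviour for a nonlinear
fractional heat equation of porous medium type, \textit{J. Eur. Math. Soc.} \textbf{16} (2014),
769--803.

\end{thebibliography}
\end{document}
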